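# LIGHT-CONE WAVEFUNCTIONS AND EXACT BOUNDS ON NUCLEON MOMENTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In the light-cone three-quark model, the relations among the axial coupling $g_A$, the anomalous moment $a_p$ and the Dirac radius $R_1$ have long been regarded as independent of the wavefunction. The evidence comes from a few trial functions. In this article we derive what holds for all of them. We determine the exact region of allowed pairs $(g_A,a_p)$. At the measured $a_p$ and the customary quark mass, $1.119<g_A<1.266$ for every wavefunction, and $1.222<g_A<1.266$ for a large class containing every function of the invariant mass. We also prove that no wavefunction and no quark mass give the observed sign of $a_p+a_n$.

We then prove an uncertainty relation between quark helicity and transverse size. It holds for any number of constituents and any orbital structure, provided the total spin is that of the free constituents, and its leading constant is optimal. It shows that the accepted pointlike law $a_p=0.43\,M_pR_1$ fails asymptotically for every wavefunction. The correct behavior is $a_p\simeq c\,M_pR_1/\sqrt{\ln(1/mR_1)}$ for the usual trial functions, and we compute $c$ in closed form.

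## 1. Nucleon Moments on the Light Cone

A basic question about any constituent picture of the nucleon is which of its predictions follow from relativistic kinematics and which depend on the unknown binding dynamics. The light-cone formalism is well suited to this question, since static moments are overlaps of boost-invariant wavefunctions.

Brodsky and Robertson [1], following Brodsky and Schlumpf [2], examined the three-quark model with a Gaussian and a power-law wavefunction. They found that the ratios of $g_A$ and $a_p$ to their nonrelativistic values,

$$\alpha=\frac35\,g_A,\qquad \nu=\frac{3m}{2M_p}\,a_p, \tag{1}$$

are nearly equal for both. Here $m$ is the quark mass. They also found that $g_A\to0$ and $a_p\to0.43\,M_pR_1$ as $R_1\to0$.

Later work has extended this picture numerically. Suisso et al. [3] found similar correlations for other spin couplings, and Juliá-Díaz, Riska and Coester [4] studied other wavefunctions and the limit $m\to0$. The difficulty of fitting both nucleon magnetic moments is discussed in Refs. [3,5]. The closest rigorous results known to us are the positivity bounds of Burkardt [6] and of Burkardt and Schnell [7]. These apply to an arbitrary Fock expansion and limit the anomalous moment by a quantity linear in the transverse size. They do not force the helicity of a small state to vanish, and they do not fix $g_A$ from $a_p$.

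Here we replace the numerical relations by inequalities with optimal constants, and we improve the linear bound for states whose spin is constructed kinematically. Section 2 reduces the moments to elementary functions. Section 3 treats $g_A$, $a_p$ and $a_n$. Section 4 proves the uncertainty relation for general Fock states, and section 5 gives the pointlike limit. All derivations are analytic, and all numbers are evaluations of the displayed formulae.

## 2. The Three-Quark Model

### 2.1 Basic Formalism

We use the model of Refs. [1,2], with pointlike quark currents. The rest-frame momenta $\mathbf k_j$ sum to zero, and

$$E_j=\sqrt{m^2+k_j^2},\qquad \mathcal M=\sum_jE_j,\qquad u_j=E_j+k_{jz}=x_j\mathcal M .$$

The momentum wavefunction $\psi$ is invariant under rotations and permutations and is otherwise arbitrary. It is thus a symmetric function of the $E_j$. Brackets denote averages with the weight $|\psi|^2[d^3k]$, where $[d^3k]\propto E_1E_2E_3\,dE_1dE_2dE_3$ times the uniform measure on orientations.

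With the invariant light-cone measure, the full wavefunction is

$$\Psi=\phi\,\prod_j \mathcal R_j^\dagger\,\chi,\qquad \phi=\psi\sqrt{\frac{E_1E_2E_3}{\mathcal M}},\qquad \mathcal R=\frac{m+u-i\boldsymbol\sigma\cdot(\hat z\times\mathbf k)}{\sqrt{2(E+m)u}} .$$

Here $\mathcal R$ is the Melosh rotation [8] and $\chi$ is the SU(6) spin-flavor state.

The flavor sum is standard; see, e.g., Ref. [9]. Let $\chi^\rho$ and $\chi^\lambda$ be the spin states in which the pair (12) has spin 0 and 1. The proton form factors are those of a unit charge on quark 3 in the state $\chi^\rho$. The neutron form factors are half the difference between the $\chi^\lambda$ and $\chi^\rho$ matrix elements. The spin polarizations of the three quarks are $(0,0,1)$ in $\chi^\rho$ and $(\frac23,\frac23,-\frac13)$ in $\chi^\lambda$.

The current shifts $k_{\perp j}$ by $(\delta_{j3}-x_j)q_\perp$ at fixed $x_j$. Let $D$ be the derivative with respect to this shift along a transverse unit vector $\mathbf e$, and put

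$$\omega=\frac{\mathbf e\cdot\mathbf k_3}{u_3},\qquad \mathbf w=\mathbf e-\omega\hat z,\qquad \mathbf r_j=\frac{\mathbf k_j}{E_j+m}.$$

Differentiating $\mathcal M^2=\sum_j(k_{\perp j}^2+m^2)/x_j$ and $2E=u+(k_\perp^2+m^2)/u$ gives

$$D\mathcal M=\omega,\qquad Du_j=x_j\omega,\qquad DE_j=\delta_{j3}\,\omega-\frac{\mathbf k_j\cdot\mathbf w}{\mathcal M}. \tag{2}$$

A rotation $\mathcal R=(p-i\boldsymbol\sigma\cdot\mathbf c)/N$ obeys $\mathcal R\,D\mathcal R^\dagger=\frac i2\boldsymbol\sigma\cdot\boldsymbol\Omega$, with $\boldsymbol\Omega=2(p\,D\mathbf c-\mathbf c\,Dp+\mathbf c\times D\mathbf c)/N^2$. Hence

$$\boldsymbol\Omega_j=\delta_{j3}\frac{(\hat z+\mathbf r_3)\times\mathbf e}{u_3}-\frac{\hat z\times\mathbf e+\mathbf r_j\times\mathbf w}{\mathcal M}. \tag{3}$$

Taking $\mathbf e=\hat x$ for the spin-flip matrix elements, we obtain

$$a_p=M_p\langle\Omega_3^y\rangle,\qquad a_p+a_n=\frac{M_p}{3}\sum_j\langle\Omega_j^y\rangle,\qquad \alpha=\Big\langle1-\frac{k_{\perp3}^2}{(E_3+m)u_3}\Big\rangle. \tag{4}$$

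The first and last of these are the known expressions for $\langle\gamma_V\rangle$ and $\langle\gamma_A\rangle$ [1,10,11].

### 2.2 Angular Averages

We set $m=1$ in the derivations and write $E=1+t=\cosh\eta$, $k=\sinh\eta$ and $z=k_z/k$. Let $\{\cdots\}$ denote the average over orientations. Then $\{1/u\}=\eta/k$, $\{1/u^2\}=1$ and $k_\perp^2=2Eu-u^2-1$. It follows that

$$G\equiv\Big\{\frac{1-z^2}{u}\Big\}=\frac{E-\eta/k}{k^2},\qquad \Big\{\frac{k_\perp^2}{u^2}\Big\}=2\eta\coth\eta-2 .$$

The Melosh factor in $\alpha$ averages to

$$A(t)=1-tG=\frac{1+\eta/\sinh\eta}{1+\cosh\eta}. \tag{5}$$

We need three properties of these functions.

(i) Symmetrizing in $z$ gives $G=\int_0^1dz\,E/[E^2+z^2/(1-z^2)]$. Thus $G<1/E$, $|dG/dE|\le1/E^2$, and $A>1/E$ for $t>0$.

(ii) Direct integration shows that $A=\int_0^1d\xi\,[1+(1-\xi^2)t/2]^{-2}$. Thus $A'<0$, $A''>0$ and $A'''<0$.

(iii) With $y=t/(2+t)=\tanh^2(\eta/2)$, the series for $\operatorname{artanh}\sqrt y$ gives

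$$1-A=\frac43\,yF(y),\qquad F=1-\sum_{n\ge1}\frac{3y^n}{(2n-1)(2n+1)(2n+3)} .$$

Since $F$ is concave and $F(1)=3/4$, we have $F\ge1-y/4\ge3/(3+y)$. Therefore

$$1-A(t)\ge\frac{t}{t+3/2}. \tag{6}$$

Now average Eq. (3), first about the axis $\mathbf k_3$ and then over its direction. The result is

$$\{\Omega_j^y\}=\delta_{j3}A_3-\frac{1+\frac12G_3\,\mathbf k_3\cdot\mathbf r_j}{\mathcal M}. \tag{7}$$

Let $\bar t$ and $\bar A$ be the means of $t_j$ and $A(t_j)$ over the three quarks, so that $\mathcal M=3(1+\bar t)$. Using $\mathbf k_3\cdot\mathbf r_3=t_3$ and permutation symmetry, we find

$$\alpha=\langle\bar A\rangle,\qquad \nu=\langle V\rangle,\qquad V=\frac32\bar A-\frac{3-\bar A}{4(1+\bar t)}. \tag{8}$$

Equivalently,

$$V-\bar A=K(\bar t,\bar A)\,(1-\bar A),\qquad K=\frac{1}{4(1+\bar t)}\left[\frac{2\bar t}{1-\bar A}-3-2\bar t\right]. \tag{9}$$

Since $1-A=2t/3+O(t^2)$, the function $K$ vanishes at small momenta. The leading relativistic corrections to $\alpha$ and $\nu$ are therefore identical for every wavefunction.

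## 3. The Axial Coupling and the Anomalous Moments

### 3.1 Arbitrary Wavefunctions

Every wavefunction satisfies

$$\boxed{\;-\kappa_-(1-\alpha)\le\nu-\alpha\le\tfrac14(1-\alpha),\qquad \nu\le\tfrac32\alpha,\;} \tag{10}$$

where $\kappa_-=-\inf_tK(t,A(t))$ lies between $1/45$ and $1/43$. None of the three constants can be improved. More precisely, the closure of the set of possible pairs $(\alpha,\nu)$ is the closed convex hull of the point $(\frac13,\frac12)$ and the equal-energy curve

$$\Big(A(t),\ \tfrac32A(t)-\frac{3-A(t)}{4(1+t)}\Big),\qquad t\ge0. \tag{11}$$

*The lower bound.* Convexity of $A$ gives $\bar A\ge A(\bar t)$. Since $K$ increases with $\bar A$, we have $K\ge-\kappa_-$ at every point, and averaging Eq. (9) proves the bound.

To estimate $\kappa_-$, note that $1/F$ has positive Taylor coefficients and begins as $1+y/5+12y^2/175+76y^3/2625$. Hence

$$-K(t,A(t))=\frac{3+y-3/F}{4(1+y)}\le\frac{2y/5-36y^2/175-76y^3/875}{4(1+y)} .$$

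The right side is less than $1/43$ if $1-\frac{33}{10}y+\frac{387}{175}y^2+\frac{817}{875}y^3>0$. Because $y^3\ge y^2-y/4$, this cubic is at least $1-3.534y+3.145y^2$, which has no real root. In the other direction, $t=2$ gives $-K=0.02235>1/45$.

*The upper bounds.* The inequality $V<\frac32\bar A$ is immediate from Eq. (8). For the other one, observe that $\sqrt t$ increases with $k$ while $\sqrt t/k=(E+1)^{-1/2}$ decreases. The $\sqrt{t_j}$ therefore inherit the triangle inequalities of the $k_j$. By Heron's formula this means

$$\sum_jt_j^2\le\frac12\Big(\sum_jt_j\Big)^2. \tag{12}$$

For any distribution of $t$ with moments $m_1$ and $m_2$, Eq. (6) and the Schwarz inequality give

$$\text{mean of }(1-A)\ \ge\ \frac{m_1^2}{m_2+\frac32m_1}. \tag{13}$$

For the three quarks, $m_1=\bar t$ and $m_2\le\frac32\bar t^{\,2}$. Thus $\bar t/(1-\bar A)\le\frac32(1+\bar t)$, and $K\le\bar t/[4(1+\bar t)]<\frac14$.

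*The exact region.* At fixed $\bar A$, the function $V$ increases with $\bar t$, and $\bar t\ge A^{-1}(\bar A)$. Each point $(\bar A,V)$ therefore lies on or above the curve (11). By the upper bounds, it lies on or below the broken line through $(0,0)$, $(\frac13,\frac12)$ and $(1,1)$. It is thus in the stated hull, and so is any average of such points.

Conversely, wavefunctions concentrated at equal energies approach the curve. Those with one quark at rest and two very fast quarks approach $(\frac13,\frac12)$. Mixing the densities $|\psi|^2$ gives all convex combinations.

### 3.2 Centered Wavefunctions

The upper bound in Eq. (10) is reached when one quark is much slower than the others. The usual trial functions do not favor such configurations, and for them a much narrower band holds.

Introduce polar coordinates on the Dalitz plot at fixed $\mathcal M$:

$$t_j=\bar t\,[1+\rho\cos(\varphi+2\pi j/3)].$$

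Equation (12) says that $\rho\le1$. Along a ray of fixed $\varphi$ the largest momentum grows. The sum of the other two decreases, because $k$ is increasing and concave in $t$. The physical part of each ray is thus an interval starting at $\rho=0$.

We call $\psi$ *centered* if the Dalitz density $E_1E_2E_3|\psi|^2$ never increases along a ray. Its dependence on $\mathcal M$ and $\varphi$ is unrestricted. Along a ray, $E_1E_2E_3$ decreases and $\sum_jk_j^2$ increases. The class therefore contains every function of $\mathcal M$, with or without nodes. It also contains the hyperspherical ground states of Ref. [4].

For centered wavefunctions,

$$\boxed{\;-\kappa_-(1-\alpha)\le\nu-\alpha\le\kappa_+(1-\alpha),\qquad \kappa_+<\tfrac1{13}.\;} \tag{14}$$

Both constants are optimal within the class, with $\kappa_+=\sup_tK(t,A_*(t))$ and

$$A_*(t)=\int_0^12\rho\,d\rho\,\Big[\tfrac13A\big(t(1-\rho)\big)+\tfrac23A\big(t(1+\rho/2)\big)\Big]. \tag{15}$$

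To prove this, note that $\bar A$ is convex in $\rho$ and stationary at $\rho=0$. It therefore increases along each ray, whereas the density does not. By Chebyshev's integral inequality, the mean of $\bar A$ on a ray is at most its mean with weight $2\rho\,d\rho$ on $[0,1]$.

At fixed $\bar t$ and $\rho$, only the symmetric polynomial $t_1t_2t_3$ varies. The derivative of $3\bar A$ with respect to it is

$$\sum_j\frac{A'(t_j)}{\prod_{l\ne j}(t_j-t_l)} .$$

This is a second divided difference of $A'$, and it is negative because $A'''<0$. Thus $\bar A$ is largest where $t_1t_2t_3$ is smallest, which is the configuration $\bar t\,(1-\rho,\,1+\rho/2,\,1+\rho/2)$. The mean of $\bar A$ at fixed $\mathcal M$ is consequently at most $A_*(\bar t)$.

At fixed $\bar t$, the quantity $V-\bar A-\kappa_+(1-\bar A)$ is affine and increasing in $\bar A$, so the upper bound follows. It is approached by densities that are constant on narrow sectors around the three extremal rays, in a thin shell of $\mathcal M$. The lower bound is approached by densities on small discs around $\rho=0$.

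Finally, apply Eq. (13) to the two terms of Eq. (15). Their moments are $(t/3,\,t^2/6)$ and $(4t/3,\,43t^2/24)$. We obtain

$$\frac{1-A_*}{t}\ge\frac{38t+96}{(t+3)(43t+48)},\qquad K(t,A_*)\le\frac{t(5t+24)}{4(1+t)(19t+48)} .$$

The last expression stays below $1/13$, since $11t^2-44t+192>0$ and its limit at large $t$ is $5/76$.

This estimate of $\kappa_+$ is conservative. The integral (15) is elementary and gives $K\simeq0.037,\ 0.038,\ 0.038$ at $t=2,3,4$. This suggests $\kappa_+\simeq0.04$, but we use only the proven bound. Table 1 shows the consequences.

| Wavefunctions | $g_A$ for $m=263$ MeV | $m$ for $g_A=1.2754$ |
|---|---|---|
| Two trial functions [1,2] | $\simeq1.25$ | — |
| All centered | $1.222$ to $1.266$ | $265$ to $274$ MeV |
| All | $1.119$ to $1.266$ | $265$ to $288$ MeV |

*Table 1: Ranges implied by Eqs. (10) and (14), rounded outward, for $a_p=1.79285$ and $M_p=938.27$ MeV. The last column uses the measured $g_A$ [12].*

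### 3.3 The Neutron Moment

For every wavefunction and every quark mass,

$$\boxed{\,a_p+a_n>0.\,} \tag{16}$$

The measured value is $-0.120$ [12]. Thus no choice of symmetric wavefunction can repair the model's neutron moment.

Summing Eq. (7) over $j$ and symmetrizing gives

$$\frac{3(a_p+a_n)}{M_p}=\Big\langle\bar A-\frac3{\mathcal M}-\frac1{6\mathcal M}\Big(\sum_jG_j\mathbf k_j\Big)\cdot\Big(\sum_j\mathbf r_j\Big)\Big\rangle .$$

Put $X=\sum_{i<j}(E_i-E_j)^2/E_iE_j$. By property (i), almost everywhere,

$$\bar A-\frac3{\mathcal M}>\frac13\sum_j\frac1{E_j}-\frac3{\mathcal M}=\frac{X}{3\mathcal M}.$$

Both vector sums have the form $\sum_jh(E_j)\mathbf k_j$ with $|h'|\le1/E^2$. Label the quarks so that $E_3$ is largest, and use $\sum_j\mathbf k_j=0$. Then

$$\Big|\sum_jh(E_j)\mathbf k_j\Big|\le\sum_{j=1,2}\Big(\frac1{E_j}-\frac1{E_3}\Big)E_j\le\sum_{j=1,2}\frac{E_3-E_j}{\sqrt{E_jE_3}}\le\sqrt{2X}.$$

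The vector term is therefore at most $X/3\mathcal M$, which proves Eq. (16).

## 4. Helicity and Transverse Size of Light-Cone Fock States

We now drop the restrictions to three quarks, SU(6) symmetry and $S$ waves. Consider any spin-$\frac12$ state of the Bakamjian–Thomas type, meaning an eigenstate of the total spin operator of the *free* constituents [13,14]. It may be a superposition of Fock components with any number of quarks, antiquarks and gluons.

Choose a flavor of mass $m$. Let $N_q$ be the mean number of its quarks and antiquarks, $\Delta q$ their axial charge, and $b^2$ their mean square impact parameter per particle. Brackets now denote the average per particle. We assume that the spectators have invariant mass $\mu\ge m$, which is automatic for the lightest flavor in a baryon.

The result is that $|\Delta q|/N_q\le\langle A\rangle$ and that, for every $0<\zeta\le\langle A\rangle$,

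$$\boxed{\;m^2b^2\ge\zeta^2\max\Big[\frac1{24},\ \frac98\Big(\ln\frac1\zeta-5\Big)\Big].\;} \tag{17}$$

In particular, one may take $\zeta=|\Delta q|/N_q$. The constant $9/8$ is optimal.

### 4.1 Spin Correlations

Treat the spectators as one system with mass $\mu$, spin operator $\mathbf S$ and energy $W=\sqrt{\mu^2+k^2}$. Then $\mathcal M=E+W$. Sums over $\mu$ and the other internal labels are implicit below.

The canonical-spin amplitude is a rotationally covariant matrix $\Phi(\mathbf k)$ from the nucleon spin space to the constituent spin space. If $\boldsymbol\tau$ are the nucleon Pauli matrices, invariance under rotations about $\hat k$ gives

$$(\tfrac12\boldsymbol\sigma+\mathbf S)\cdot\hat k\ \Phi=\tfrac12\,\Phi\ \boldsymbol\tau\cdot\hat k. \tag{18}$$

Write $[OT]=\operatorname{tr}(\Phi^\dagger O\Phi T)/\operatorname{tr}(\Phi^\dagger\Phi)$. Covariance and Eq. (18) imply

$$[\sigma^i\tau^j]=a_L\hat k^i\hat k^j+a_T(\delta^{ij}-\hat k^i\hat k^j)+a'\epsilon^{ijl}\hat k^l,\qquad [(\boldsymbol\sigma\cdot\hat k)\,\mathbf S]=\tfrac12(a_L-1)\,\hat k .$$

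The coefficients are independent of $\hat k$, and $|a_L|,|a_T|\le1$.

The light-cone helicities are the spin projections on the Melosh-rotated axes $\mathbf n$ for the quark and $\mathbf n'$ for the spectators. Both lie in the plane of $\hat z$ and $\hat k$, with

$$n_z=1-\frac{(E-1)(1-z^2)}u,\qquad \mathbf n\cdot\hat k=z+\frac{k(1-z^2)}u,\qquad \mathbf n'\cdot\hat k=z-\frac{k(1-z^2)}{W-kz}. \tag{19}$$

The quark polarization is therefore

$$\{[(\boldsymbol\sigma\cdot\mathbf n)\,\tau_z]\}=a_L(1-EG)+a_TG .$$

Since $EG<1$, its modulus is at most $1-(E-1)G=A$. This proves $|\Delta q|/N_q\le\langle A\rangle$.

Conservation of $J_z$ identifies the light-cone orbital angular momentum between quark and spectators as $L_z=\frac12\tau_z-\frac12\boldsymbol\sigma\cdot\mathbf n-\mathbf S\cdot\mathbf n'$. The correlations above give

$$-2\operatorname{Re}[(\boldsymbol\sigma\cdot\hat k)L_z]=(\mathbf n\cdot\hat k-z)+(1-a_L)(z-\mathbf n'\cdot\hat k)\ge\frac{k(1-z^2)}u .$$

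By the Schwarz inequality,

$$[L_z^2]\ge\frac{k^2(1-z^2)^2}{4u^2}. \tag{20}$$

The Melosh rotation thus forces a minimum of orbital motion on every such state.

### 4.2 The Uncertainty Relation

The impact parameter is $i(1-x)\nabla_{k_\perp}$ at fixed $x$, and the invariant measure is $dx\,d^2k_\perp/[x(1-x)]=2\pi k\,d\mathcal M\,dz$. Averaged over the nucleon helicity, $|\Psi|^2$ is isotropic. Call it $f^2(\mathcal M)$, normalized so that $\int k\,d\mathcal M\,f^2=1$.

For the radial part of the gradient we use $|\partial\Psi|\ge|\partial f|$, as in the Hoffmann-Ostenhof inequality [15], together with $(1-x)\,\partial\mathcal M/\partial k_\perp=k_\perp/u$. For the azimuthal part we use Eq. (20). Since $1\ge1-x\ge1-u/2E\ge0$, we obtain

$$b^2\ge\int k\,d\mathcal M\ Y\Big(f'^2+\frac{f^2}{4k^2}\Big),\qquad Y=\Big\{\Big(1-\frac u{2E}\Big)^2\frac{k_\perp^2}{u^2}\Big\}. \tag{21}$$

The weight $Y$ obeys two bounds:

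$$Y\ge2\eta-3,\qquad Y\ge\frac{k^2}6\Big(3G-\frac1E\Big)^2\ge\frac{k^2A^2}6. \tag{22}$$

The first follows from $(1-u/2E)^2\ge1-u/E$ and $G<1/E$. The second is the Schwarz inequality with weight $1-z^2$, followed by $G\ge1/(E+\frac12)$, which is Eq. (6). Dropping $f'^2$ now gives $b^2\ge\langle A^2\rangle/24$, the first part of Eq. (17).

For the second part we may assume $L\equiv\ln(1/\zeta)>5$. Put $\beta_0=3\zeta/4$ and $\lambda_0=2L-10$. Let $\lambda(\eta)$ equal $0$ for $\eta\le5$, $2\eta-10$ for $5\le\eta\le L$, and $\lambda_0$ for $\eta\ge L$. Then $0\le\lambda\le Y$.

As for the hydrogen atom, we expand

$$\int k\,d\mathcal M\,\lambda\,\Big|f'+\Big(\beta_0-\frac1{2k}\Big)f\Big|^2\ge0$$

and integrate by parts. There is no boundary term, because $\lambda$ vanishes at threshold and $f$ is normalizable. This gives

$$\int k\,d\mathcal M\,\lambda\Big(f'^2+\frac{f^2}{4k^2}\Big)\ge\int d\mathcal M\,f^2\Big[\lambda\beta_0(1+k')-\lambda\beta_0^2k+\Big(\beta_0k-\frac12\Big)\lambda'\Big],$$

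where primes denote $d/d\mathcal M$. We have $k'=EW/k\mathcal M\ge\frac12$ and $0\le\lambda'\le2\theta/k$, where $\theta$ is the indicator of $5<\eta<L$. Thus

$$b^2\ge\Big\langle\frac{3\beta_0\lambda}{2k}+\frac{Y-\lambda-4\theta}{4k^2}\Big\rangle-\beta_0^2\lambda_0. \tag{23}$$

We claim that the quantity in brackets is at least $\frac32\beta_0\lambda_0A$, that is,

$$\frac{9\zeta}8\,(\lambda_0Ak^2-\lambda k)\le\frac{Y-\lambda}4-\theta. \tag{24}$$

Maximizing over $L$ shows that $\zeta\lambda_0\le2e^{-6}<1/200$ and $\zeta\lambda_0L<0.04$. There are three ranges of $\eta$.

- For $\eta\le2$, the left side is below $Ak^2/177$. Since $A\ge1/E>1/4$, the right side is at least $Ak^2/96$.
- For $2\le\eta\le5$, we use $Ak^2\le2(E-1)$. It suffices that $(2\eta-3)/4\ge(\cosh\eta-1)/88$. This holds at both endpoints, and hence throughout by concavity.
- For $\eta\ge5$, we use $Ak^2\le k+\eta$ and $(\lambda_0-\lambda)k\le(L-\eta)_+e^\eta\le1/(e\zeta)$. The left side is at most $\frac98[e^{-1}+0.04+(\eta-L)_+/200]$. The right side is at least $\frac34+\frac12(\eta-L)_+$.

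This establishes Eq. (24). Inserting it in Eq. (23) and using $\langle A\rangle\ge\zeta$, we find $b^2\ge\frac9{16}\zeta^2\lambda_0$. This is the second part of Eq. (17).

To see that $9/8$ is optimal, take an $S$-wave quark and a scalar spectator of fixed mass, with $f\propto\mathcal Me^{-\mathcal M/\beta}$ and $\beta\to\infty$. Then $\Delta q=\langle A\rangle\simeq4/(3\beta)$. From Eq. (28) below, $b^2\simeq2\ln\beta\,\langle(f'/f)^2+\mathcal M^{-2}\rangle=2\ln\beta/\beta^2$. The ratio of the two sides of Eq. (17) tends to one.

## 5. The Pointlike Limit

We return to the three-quark proton. By section 2.1, $R_1^2=\frac32b^2$, where $b^2$ refers to quark 3 in the state $\psi\chi^\rho$. Apply Eq. (17) with $\zeta=\alpha$, and use $a_p\le M_p\alpha/m$ from Eq. (10). As $mR_1\to0$, uniformly over all wavefunctions,

$$\boxed{\;\frac{a_p}{M_p}\le\frac{3g_A}{5m}\le\Big(\frac4{3\sqrt3}+o(1)\Big)\frac{R_1}{\sqrt{\ln(1/mR_1)}}.\;} \tag{25}$$

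Hence $a_p/(M_pR_1)\to0$, and no linear law holds in the limit. No lower bound of this type is possible. A rapidly varying phase $e^{i\vartheta(\mathcal M)}$ makes $R_1$ arbitrarily large and leaves $a_p$ and $g_A$ unchanged.

The rate in Eq. (25) is attained by the usual trial functions. Let $\psi=\psi_0(\mathcal M/\beta)$ be real and smooth, with $\psi_0(s)$ and $\psi_0'(s)$ of order $(1+s)^{-4}$ or smaller. We shall show that, as $\beta/m\to\infty$,

$$g_A\simeq\frac{125}{21}\,m\Big\langle\frac1{\mathcal M}\Big\rangle,\qquad a_p\simeq\frac{29}{14}M_p\Big\langle\frac1{\mathcal M}\Big\rangle,\qquad R_1^2\simeq3Q\ln\frac\beta m, \tag{26}$$

where $Q=\langle(\psi'/\psi)^2\rangle+\frac{67}{21}\langle\mathcal M^{-2}\rangle$ and the averages have weight $\mathcal M^5\psi^2d\mathcal M$. A logarithmic growth of the radius at small quark mass is familiar from light-cone models of the pion. Here we obtain its coefficient for the nucleon.

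Because the spectator pair is a spin singlet, the radius is exactly

$$\frac23R_1^2=\sum_{\mathbf e=\hat x,\hat y}\Big\langle(D\ln\phi)^2+\frac14|\boldsymbol\Omega_3|^2+\frac14|\boldsymbol\Omega_1-\boldsymbol\Omega_2|^2\Big\rangle. \tag{27}$$

Two orientation averages grow with $\eta_3\simeq\ln(\beta/m)$:

$$\Big\{\sum_{\mathbf e}\omega^2\Big\}=2\eta_3+O(1),\qquad \Big\{\sum_{\mathbf e}|\boldsymbol\Omega_3|^2\Big\}=\frac{2\eta_3+O(1)}{E_3^2}. \tag{28}$$

The second follows from $\sum_{\mathbf e}|(\hat z+\mathbf r)\times\mathbf e|^2/u^2=2/[(E+1)u]+(1+1/u)^2/(E+1)^2$. The rest of $\boldsymbol\Omega_3$ is $O(1/\mathcal M)$.

Since $\sum_{\mathbf e}\omega^2\le(1-z)/(1+z)$, the logarithm comes only from $\hat k_3=-\hat z$. The coefficient of $\omega^2$ may therefore be evaluated at that direction. All other terms have orientation averages bounded by a constant times $(\psi'/\psi)^2+E_3^{-2}$, which is integrable. Dominated convergence then allows us to set $m=0$ in the coefficient of the logarithm.

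Let $\theta_1$ and $\theta_2$ be the angles of $\mathbf k_1$ and $\mathbf k_2$ to $-\mathbf k_3$. Put $C=\cos\theta_1+\cos\theta_2$ and $S=\sin\theta_1+\sin\theta_2$. Equations (2), (3), (27) and (28) give

$$Q=\Big\langle\Big(\frac{\psi'}\psi+\frac U{2\mathcal M}\Big)^2+\frac1{4E_3^2}+\frac{S^2}{4\mathcal M^2}\Big\rangle,\qquad U=\frac{\mathcal M}{E_3}+C-2. \tag{29}$$

Parametrize the massless momentum triangle by $2E_j/\mathcal M=(1-s\xi,\ 1-s+s\xi,\ s)$ with $0<s,\xi<1$. Put $p=\xi(1-\xi)$ and $\Pi=1-s+s^2p$. The normalized weight at fixed $\mathcal M$ is $\frac{60}7s^2\Pi\,ds\,d\xi$. The half-angle formulae for a triangle give

$$C=\frac{2s(2-s)p}\Pi,\qquad C^2+S^2=\frac{4(2-s)^2p}\Pi .$$

All the integrals are now polynomial:

$$\Big\langle\frac{\mathcal M}{E_3}\Big\rangle=\frac{25}7,\qquad\langle U\rangle=\frac{17}7,\qquad\frac14\Big\langle U^2+S^2+\frac{\mathcal M^2}{E_3^2}\Big\rangle=\frac{169}{21}.$$

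Integrating the cross term in Eq. (29) by parts gives the coefficient $\frac{169}{21}-\frac{34}7=\frac{67}{21}$ in $Q$. Equation (8) with $A\simeq m/E$ gives $\alpha\simeq\frac{25}7m\langle1/\mathcal M\rangle$ and $\nu\simeq\frac{87}{28}m\langle1/\mathcal M\rangle$. This proves Eq. (26).

It follows that

$$a_p\simeq c\,\frac{M_pR_1}{\sqrt{\ln(1/mR_1)}},\qquad c=\frac{29}{14}\frac{\langle1/\mathcal M\rangle}{\sqrt{3Q}}. \tag{30}$$

To bound $c$, expand $\int\mathcal M^5d\mathcal M\,(\psi'-\gamma\psi/\mathcal M+\kappa\psi)^2\ge0$ with $\gamma>0$ and $\gamma(\gamma+4)=67/21$. Optimizing over $\kappa$ gives $Q\ge(\gamma+\frac52)^2\langle1/\mathcal M\rangle^2$. Hence

$$c\le\frac{29}{14\sqrt3\,\big(\frac12+\sqrt{151/21}\big)}=0.376\ldots \tag{31}$$

This supremum is approached by smooth approximations to $\psi=\mathcal M^\gamma e^{-\mathcal M/\beta}$.

| $\psi$ | $\beta\langle1/\mathcal M\rangle$ | $\beta^2Q$ | $c$ |
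|---|---|---|---|
| $\exp(-\mathcal M^2/2\beta^2)$ | $3\sqrt\pi/8$ | $193/42$ | $0.371$ |
| $(1+\mathcal M^2/\beta^2)^{-7/2}$ | $105\pi/256$ | $709/42$ | $0.375$ |

*Table 2: The coefficient in Eq. (30) for the two wavefunctions of Refs. [1,2].*

Both trial functions lie within $1.5\%$ of the maximum (31). This accounts for their agreement at small radius, although other functions of $\mathcal M$ can give an arbitrarily small $c$. The slow variation of $\sqrt{\ln(1/mR_1)}$ would make the dependence look linear over a limited range of radii.

## 6. Future Directions

We have found the exact extent to which $a_p$ determines $g_A$ in the light-cone three-quark model. The relation holds to about $\pm2\%$ for all centered wavefunctions at the customary quark mass, and within the optimal band (10) in general. The sign of $a_p+a_n$ is always wrong. The vanishing of the quark helicity at small size is a property of every Bakamjian–Thomas state, and the optimal rate contains the square root of a logarithm.

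These results concern pointlike constituents and a kinematic spin operator. They are not theorems about QCD, where transverse rotations depend on the interaction. They do show what a successful model must change. Fitting both magnetic moments requires a further ingredient, such as unequal masses [5], mixed-symmetry components, higher Fock states or quark form factors. A state that violates Eq. (17) with pointlike currents cannot be described by adding Fock components alone, because its spin operator must contain interactions.

Two natural problems remain: the optimal replacement for Eq. (17) at the physical radius, and the extension of Eq. (10) to a small mixed-symmetry admixture.
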